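\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\ii}{\mathrm i}
\newcommand{\cN}{\mathcal N}
\newcommand{\no}[1]{\mathopen{:}#1\mathclose{:}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Non-existence of extended kernels]
{Non-existence of extended correlation kernels for Dyson Brownian motion with $\beta\neq2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the space-time correlations of Dyson Brownian motion are neither
determinantal nor Pfaffian when $\beta\ne2$. This holds in the scaling limits at
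the edge and in the bulk, and also for every sufficiently large finite number of
particles. It includes the orthogonal ($\beta=1$) and symplectic ($\beta=4$)
cases, which are Pfaffian at each fixed time. In particular, the Airy$_\beta$
line ensemble is Pfaffian if and only if $\beta=2$. In the scaling limits we
exclude matrix-valued kernels of every finite size, with no assumption of
symmetry or regularity. The precise statements are Theorem~\ref{thm1},
Corollary~\ref{cor} and Theorem~\ref{thm2}. The last of these also covers
two-matrix models and the Coulomb gas in the plane.

A kernel forces the correlation functions to satisfy certain polynomial
identities. We carry these identities, through a short time limit and a
large distance limit, to a gas with the halved exponent $\beta/2$. A commutator
computation with vertex operators then shows that they fail unless $\beta/2=1$.
\end{abstract}
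\maketitle

\section{Introduction}\label{sec1}

We consider Dyson's Brownian motion \cite{Dy1} in equilibrium, and ask whether
its correlations at different times are governed by a kernel. We begin by
describing the process and saying what we mean by a kernel.

Let $\beta>0$ and $\Delta(x)=\prod_{i<j}(x_j-x_i)$. For a system of $M$ particles set
\begin{equation}\label{U}
U(\lambda)=\frac{\beta M}4(E+\eta\lambda)^2,\qquad
\begin{cases}
E=2,\ \eta=M^{-2/3}&\text{(edge)},\\
|E|<2,\ \eta=M^{-1}&\text{(bulk)}.
\end{cases}
\end{equation}
The probability density
\begin{equation}\label{gbe}
Z_M^{-1}\,|\Delta(\lambda)|^\beta\prod_{j=1}^M e^{-U(\lambda_j)}
\end{equation}
is the Gaussian $\beta$-ensemble, in coordinates in which the spacing near the
energy $E$ is of order one. Dyson Brownian motion is the stationary solution
$\lambda_1(t)\le\dots\le\lambda_M(t)$ of
\begin{equation}\label{dbm}
d\lambda_i=dB_i+\frac\beta2\sum_{j\ne i}\frac{dt}{\lambda_i-\lambda_j}
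-\frac12U'(\lambda_i)\,dt
\end{equation}
whose law at a fixed time is \eqref{gbe}. For $\beta=1,2,4$ it describes the
eigenvalues of a real symmetric, Hermitian or self-dual matrix whose entries are
Ornstein--Uhlenbeck processes.

Let $\xi^M_t=\sum_i\delta_{\lambda_i(t)}$. We call $(\xi_t)_{t\ge0}$ a
\emph{local limit} if, along some sequence $M\to\infty$, the pair
$(\xi^M_0,\xi^M_t)$ converges in law to $(\xi_0,\xi_t)$ for each $t$, in the
vague topology. At the edge the whole sequence converges, for every $\beta>0$.
Up to the time change $t\mapsto\beta t/2$, the limit is the
\emph{Airy$_\beta$ line ensemble} \cite{GXZ,HZ}. In the bulk, local limits exist
by compactness (Remark~\ref{remtight}). We view $(\xi_0,\xi_t)$ as one point
process on $\R\times\{1,2\}$.

Now consider any point process on $\mathcal X=\R\times\{1,2\}$ or
$\mathcal X=\C$ which has correlation functions with respect to Lebesgue
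measure. We write them as $\rho(S)$, where $S\subset\mathcal X$ is finite and
$\rho(\emptyset)=1$. The cluster functions $T$ are defined by
\begin{equation}\label{cluster}
\rho(S)=\sum_{\text{partitions $\pi$ of $S$}}\ \prod_{C\in\pi}T(C).
\end{equation}
We say that the process has a \emph{kernel of size $d$} if there are a number
$\gamma\in\C$ and a function $K$ from $\mathcal X\times\mathcal X$ to the
complex $d\times d$ matrices such that, for every $k\ge1$ and almost every
$(u_1,\dots,u_k)$,
\begin{equation}\label{trace}
T(u_1,\dots,u_k)=\frac\gamma k\sum_{\sigma\in S_k}
\tr\big(K(u_{\sigma_1},u_{\sigma_2})K(u_{\sigma_2},u_{\sigma_3})\cdots
K(u_{\sigma_k},u_{\sigma_1})\big).
\end{equation}
Nothing else is assumed about $K$. After a change of sign of the kernel,
determinantal processes are the case $d=1$, $\gamma=-1$, and Pfaffian processes
satisfy \eqref{trace} with $d=2$, $\gamma=-\frac12$ (see \cite{Dy2,TW1}).
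The definition also covers permanental processes and superpositions of finitely
many independent Pfaffian processes. It covers as well any process obtained from
a Pfaffian process with finitely many species of particles by forgetting the species.

At a fixed time, \eqref{gbe} and its limits have a kernel of size $1$ for
$\beta=2$, and of size $2$ for $\beta=1,4$. For $\beta=2$ this structure extends
to any number of times \cite{EM,PS}, and the extended kernels lead to Fredholm
determinants and differential equations for the joint distributions
\cite{TW2,AvM}. For $\beta=1,4$ no extended kernel has been found. Our main
result is that none exists.

\begin{theorem}\label{thm1}
Let $\beta>0$, $\beta\ne2$, and let $(\xi_t)$ be a local limit, at the edge or in
the bulk. For every $d\ge1$ there is $t_0>0$ such that, for $0<t<t_0$, the point
process $(\xi_0,\xi_t)$ has no kernel of size $d$.
\end{theorem}

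A line ensemble is called determinantal, or Pfaffian, if its restriction to each
finite set of times is a point process of that kind. For $\beta=2$ the Airy line
ensemble is determinantal \cite{PS}, and hence also Pfaffian. So we have the following.

\begin{corollary}\label{cor}
The Airy$_\beta$ line ensemble is Pfaffian if and only if $\beta=2$. The same is
true with ``determinantal'' in place of ``Pfaffian''.
\end{corollary}

For finite systems no restriction on $t$ is needed, and the potentials are
arbitrary. Let $J_N(x,y)$ be the multivariate Bessel function of type $A_{N-1}$
with multiplicity $\beta/2$ (see \eqref{rec} below). For $\beta=1,2,4$ it is the
Harish-Chandra--Itzykson--Zuber integral over $O(N)$, $U(N)$, $Sp(N)$. Set
\begin{equation}\label{fN}
f_N(x;y)=|\Delta(x)\Delta(y)|^\beta J_N(x,y),\qquad x,y\in\R^N.
\end{equation}
The \emph{two-matrix ensemble} with coupling $c\in\R\setminus\{0\}$, and the
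\emph{planar Coulomb gas}, have probability densities proportional to
\begin{equation}\label{twomat}
f_N(cx;y)\prod_{j=1}^Nw_1(x_j)w_2(y_j)\quad\text{on }\R^N\times\R^N
\end{equation}
and
\begin{equation}\label{planar}
|\Delta(z)|^\beta\prod_{j=1}^Nw(z_j)\quad\text{on }\C^N,
\end{equation}
respectively. The weights are any positive measurable functions for which these
expressions are integrable. After a translation, the law of \eqref{dbm} with
$M=N$ at any two distinct times is of the form \eqref{twomat} (see
Subsection~\ref{ssecaux}).

\begin{theorem}\label{thm2}
Let $\beta>0$, $\beta\ne2$, and $d\ge1$. There is $N_0=N_0(\beta,d)$ such that for
$N\ge N_0$ neither \eqref{twomat} nor \eqref{planar} has a kernel of size $d$,
whatever the weights and the coupling.
\end{theorem}

\begin{remark}
For $\beta=2$ both ensembles are determinantal. Some lower bound on $N$ is
needed, since for $N=1$ they do not depend on $\beta$. Our proof does not give
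explicit values for $N_0$ and $t_0$.
\end{remark}

\begin{remark}
The theorems concern the point process of all the particles. They do not exclude
formulae of a different kind, such as a determinant for the law of the top curve
alone, or an integral of Pfaffians over auxiliary variables.
\end{remark}

We now discuss earlier work. Bornemann, Ferrari and Pr\"ahofer \cite{BFP} single
out the law of the largest eigenvalue in the $\beta=1$ dynamics as an unsolved
problem, and note that no explicit expressions for the dynamical correlations are
known. They give numerical evidence against the conjectured answer, the Airy$_1$
process of flat growth. The edge limit was later constructed by Sodin \cite{So}
for $\beta=1$, by Landon \cite{La} for $\beta\ge1$, and by Gorin, Xu and Zhang
\cite{GXZ} and Huang and Zhang \cite{HZ} for all $\beta>0$. In \cite{GXZ} the
limit is described by Laplace transforms, and the authors point out that it is
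unknown how to extend the description by the extended Airy kernel to general
$\beta$. Theorem~\ref{thm1} shows that there is no such extension with a
matrix-valued kernel. Extended Pfaffian kernels do occur in \cite{PM,FNH,Ka}, but
there the dynamics has $\beta=2$, and the orthogonal or symplectic symmetry enters
through the initial law. For the question of the solvability of \eqref{planar}
away from $\beta=2$, see \v Samaj \cite{Sa}.

Polynomial relations satisfied by determinantal correlation functions were studied
in \cite{BR,LS}. The closest non-existence argument that we know is in the recent
preprint \cite{Pad}, where scalar kernels for $p$-adic eigenvalue correlations are
excluded by letting four points coalesce. We also let points coalesce. For
$\beta=1,4$, however, no argument at a single time can succeed, and we must also
deal with matrix kernels of arbitrary size.

We complete this introduction with the identities on which the proofs rest.
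Let $[n]=\{1,\dots,n\}$, and let $\mathcal T$ be the set of $3$-element subsets of
$[n]$. We write $w^S=\prod_{i\in S}w_i$. A nonzero polynomial $P$ on $\C^{\mathcal T}$ is
\emph{multihomogeneous} if, for some integers $d_i$ and all $w\in\C^n$,
\begin{equation}\label{multi}
P\big((w^Sv_S)_{S\in\mathcal T}\big)=w_1^{d_1}\cdots w_n^{d_n}P(v).
\end{equation}
Such a $P$ is homogeneous of degree $D=\frac13\sum d_i$. We denote by $\tilde P$ the
symmetric $D$-linear form with $\tilde P(v,\dots,v)=P(v)$.

\begin{proposition}\label{propid}
Let $d,r\ge1$, and choose $n$ with $\binom n3>1+(rnd)^2$. There is a
multihomogeneous polynomial $P$ on $\C^{\mathcal T}$, of degree $D\ge1$, with the
following property. Let $F=F_1\sqcup\dots\sqcup F_n\sqcup F'$ be a finite set with
$|F_i|=r$. Let $\rho$ be given on the subsets of $F$ by \eqref{cluster} and
\eqref{trace}, for some $\gamma$ and some $d\times d$ matrices $K(u,u')$. Put
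$F_S=\bigcup_{i\in S}F_i$, and for $B\subset F'$ put
$\rho_B=(\rho(F_S\cup B))_{S\in\mathcal T}$. Then
\begin{equation}\label{id}
\sum_{F'=B_1\sqcup\dots\sqcup B_D}\tilde P(\rho_{B_1},\dots,\rho_{B_D})=0,
\end{equation}
where the blocks $B_\nu$ are ordered and may be empty.
\end{proposition}

Two features of \eqref{id} are essential. The kernel does not appear in it, so we
may pass to limits without any control on $K$. Also, the same $P$ serves for sets
$F'$ of every size.

In Section~\ref{sec2} we prove Proposition~\ref{propid}, and deduce the two
theorems from a scaling limit and a non-vanishing statement. The scaling limit is
proved in Section~\ref{sec3}, and the non-vanishing in Section~\ref{sec4}.

\medskip
\textbf{Notational remark:} Throughout,
\[
b=\frac\beta2,\qquad e(k)=\frac k2+\frac{\beta k(k-1)}4 .
\]
For a vector $x$ and a set of indices $I$ we write $x_I=(x_i)_{i\in I}$. In
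estimates, $c$ and $C$ denote positive constants which may change from line to
line. They never depend on $M$ or $t$.

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}\label{sec2}

\subsection{Proof of Proposition \ref{propid}}
Let $F^0=F_1\cup\dots\cup F_n$. The $\binom n3$ numbers $\rho(F_S)$ are polynomials
$\Phi_S(\gamma,K)$ in $1+(rnd)^2$ variables, namely $\gamma$ and the entries of
$K(u,u')$ for $u,u'\in F^0$. Hence the ideal of polynomial relations among the
$\Phi_S$ is nonzero. Choose one point $u$ in each $F_i$ and multiply $K(u,\cdot)$
by $w_i$. This multiplies $\Phi_S$ by $w^S$. So the ideal is invariant under
$v_S\mapsto w^Sv_S$, and therefore contains a multihomogeneous polynomial $P$.
Clearly $P$ is not constant.

Now work over the commutative ring generated by variables $z_u$, $u\in F'$, with
$z_u^2=0$. For $u,u'\in F^0$ set
\[
K'(u,u')=K(u,u')+\sum_{k\ge1}\ \sum_{u_1,\dots,u_k\in F'}z_{u_1}\cdots z_{u_k}\,
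K(u,u_1)K(u_1,u_2)\cdots K(u_k,u').
\]
Let $\emptyset\ne C\subset F^0$ and $B\subset F'$. A cyclic ordering of $C\cup B$
arises in exactly one way by inserting strings of elements of $B$ into a cyclic
ordering of $C$. Hence the right side of \eqref{trace}, for the kernel $K'$ and
the set $C$, equals $\sum_Bz^BT(C\cup B)$. In \eqref{cluster}, separate the blocks
which meet $F_S$ from those which do not. We obtain
\[
\sum_{B\subset F'}z^B\rho(F_S\cup B)=\Big(\sum_{B\subset F'}z^B\rho(B)\Big)\,\Phi_S(\gamma,K').
\]
The relation $P(\Phi)=0$ holds over any commutative $\C$-algebra, and $P$ is
homogeneous. Thus $P(\sum_Bz^B\rho_B)=0$. The coefficient of $\prod_{u\in F'}z_u$
in this equation is \eqref{id}.\qed

\subsection{The two main ingredients}
Fix a multihomogeneous $P$ of degree $D\ge1$, and let $N>3$. Let $A$ be a set of
$D(N-3)$ labels, and put $\mathcal I=[n]\sqcup A$. Call an ordered partition
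$(B_1,\dots,B_D)$ of $A$ \emph{balanced} if each block has $N-3$ elements.

Let $f$ be a function on $\R^N\times\R^N$, symmetric in each group of variables.
For $x,y\in\R^{\mathcal I}$ define
\begin{equation}\label{RN}
\begin{aligned}
\mathcal R_N[f](x,y)&=\sum_{(B_\nu),(B'_\nu)\text{ balanced}}
\tilde P(f_{B_1,B_1'},\dots,f_{B_D,B_D'}),\\
f_{B,B'}&=\big(f(x_{S\cup B};y_{S\cup B'})\big)_{S\in\mathcal T}.
\end{aligned}
\end{equation}
Similarly, let $g$ be a symmetric function of $N$ points of the plane. For a
family $z=(z_i)_{i\in\mathcal I}$ of such points define
\begin{equation}\label{SN}
\mathcal S_N[g](z)=\sum_{(B_\nu)\text{ balanced}}\tilde P(g_{B_1},\dots,g_{B_D}),
\qquad g_B=\big(g(z_{S\cup B})\big)_{S\in\mathcal T}.
\end{equation}

\begin{remark}\label{remone}
Suppose that $f$ or $g$ is multiplied by a nonzero constant and by a product of
nonzero factors, one for each of its arguments. Then \eqref{RN} or \eqref{SN} is
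multiplied by a nonzero number. For labels in $[n]$ this follows from
\eqref{multi}. For labels in $A$ it holds because each label lies in exactly one
block of a partition.
\end{remark}

\begin{proposition}\label{propnon}
Let $\beta\ne2$. There is $N_0=N_0(\beta,P)$ such that, for $N\ge N_0$, neither
$\mathcal R_N[f_N]$ nor $\mathcal S_N[|\Delta|^\beta]$ vanishes identically.
\end{proposition}

Next let $(\xi_t)$ be a local limit and $a\in\R$. Apply the map
$\lambda\mapsto(\lambda-a)/\sqrt t$ to $\xi_0$ and to $\xi_t$. Let $\mu^t_{j,k}$ be
the correlation measure of the resulting process for $j$ points at the first time
and $k$ points at the second.

\begin{proposition}\label{propshort}
Let $\beta>0$ and $N\ge1$. There are $a\in\R$ and $c_*>0$ such that for every $R>0$
and all $j,k\ge1$, as $t\to0$,
\begin{equation}\label{mass}
\mu^t_{j,k}\big((-R,R)^{j+k}\big)=O\big(t^{e(\max(j,k))}\big),
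\end{equation}
and, in total variation on $(-R,R)^{2N}$,
\begin{equation}\label{short}
t^{-e(N)}\mu^t_{N,N}\to c_*\,e^{-(|x|^2+|y|^2)/2}f_N(x;y)\,dx\,dy .
\end{equation}
\end{proposition}

\subsection{Proof of Theorem \ref{thm2}}
Take $P$ from Proposition~\ref{propid} with $r=2$, and let $N\ge N_0(\beta,P)$.
Suppose that \eqref{twomat} has a kernel of size $d$. Then for almost every
$x,y\in\R^{\mathcal I}$ the identity \eqref{id} holds with
\begin{equation}\label{sites}
F_i=\{(x_i,1),(y_i,2)\}\quad(i\in[n]),\qquad F'=\{(x_i,1),(y_i,2):i\in A\}.
\end{equation}
A partition of $F'$ is a pair of partitions of $A$. If one of these is not
balanced, then it has a block with more than $N-3$ elements. The corresponding
term vanishes, since there are only $N$ particles of each kind. What remains says
that $\mathcal R_N$ of the density \eqref{twomat} vanishes almost everywhere. By
Remark~\ref{remone}, a rescaling of $x$, and continuity, $\mathcal R_N[f_N]\equiv0$.
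This contradicts Proposition~\ref{propnon}.

For \eqref{planar}, take $P$ with $r=1$. The same argument gives
$\mathcal S_N[|\Delta|^\beta]\equiv0$, which is again impossible for large $N$.\qed

\subsection{Proof of Theorem \ref{thm1}}
Take $P$ with $r=2$, fix $N\ge N_0(\beta,P)$, and take $a$ from
Proposition~\ref{propshort}. Suppose that $(\xi_0,\xi_t)$ has a kernel of size $d$
for a sequence $t\to0$. Then so does the rescaled process. In particular
$\mu^t_{j,k}$ has a density $\rho^t_{j,k}$, and these densities satisfy \eqref{id}
for the sites \eqref{sites}, for almost every $(x,y)$.

Multiply this identity by $t^{-De(N)}$, and restrict $(x,y)$ to a bounded cube.
The term indexed by the partitions $(B_\nu)$, $(B'_\nu)$ is a fixed linear
combination of products $\prod_\nu\rho^t_{j_\nu,k_\nu}$, where $j_\nu=|B_\nu|+3$,
$k_\nu=|B_\nu'|+3$, and each factor is evaluated at some of the coordinates. Note
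that $\sum j_\nu=\sum k_\nu=DN$. Since $e$ is increasing and strictly convex on the
positive integers,
\[
\sum_\nu e\big(\max(j_\nu,k_\nu)\big)>De(N)
\]
unless both partitions are balanced. By \eqref{mass}, the functions
$t^{-e(\max(j,k))}\rho^t_{j,k}$ are bounded in $L^1$ on the cube. Hence the
unbalanced terms tend to zero in measure. By \eqref{short}, the sum of the balanced
terms tends in measure to $\mathcal R_N[c_*e^{-(|x|^2+|y|^2)/2}f_N]$. The cube was
arbitrary, so Remark~\ref{remone} and continuity give $\mathcal R_N[f_N]\equiv0$.
This contradicts Proposition~\ref{propnon}.\qed

\section{The short time scaling limit of the two-time correlations}\label{sec3}

In this section we prove Proposition~\ref{propshort}. The idea is that $N$
particles in a window of size $\sqrt t$ hardly feel the other particles during a
time $t$. We prove this for finite $M$, uniformly in $M$.

\subsection{Auxiliary facts concerning Dyson's equation}\label{ssecaux}
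Together with \eqref{dbm} we need the equation without confinement,
\begin{equation}\label{free}
dX_i=dB_i+\frac\beta2\sum_{j\ne i}\frac{dt}{X_i-X_j},\qquad X_1\le\dots\le X_N.
\end{equation}
By \cite{CL}, for every $\beta>0$ and every ordered initial point, \eqref{dbm} and
\eqref{free} have unique strong solutions, and the drifts are absolutely integrable
on bounded time intervals. The drift in \eqref{free} is the gradient of a concave
function. So the distance between two solutions driven by the same path does not
increase. The transition density of \eqref{free} is (see \cite{BF,RV,De})
\begin{equation}\label{heat}
q_t(x,y)=c\,t^{-e(N)}e^{-(|x|^2+|y|^2)/(2t)}|\Delta(y)|^\beta J_N(x/t,y).
\end{equation}
The equation is invariant under translations and under Brownian scaling.

Put $\omega=U''/2$. The translate $\lambda(t)+E/\eta$ of the solution of \eqref{dbm}
has the law of $e^{-\omega t}X\big((e^{2\omega t}-1)/(2\omega)\big)$, where $X$
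solves \eqref{free} with $M$ particles and the same initial law. By \eqref{heat},
its two-time density has the form \eqref{twomat}, with equal Gaussian weights
$w_1=w_2$. Since $J_N(x,y)=J_N(y,x)$, the stationary process \eqref{dbm} is
reversible.

\subsection{Estimates at a fixed time}
Let $\varphi(\lambda)=1/(\ii-\lambda)$, and for any finite configuration set
\[
m=\sum_j\varphi(\lambda_j)-\frac{U'(\ii)}\beta,\qquad
\sigma=\sum_j|\varphi(\lambda_j)|^2=\sum_j\frac1{1+\lambda_j^2}.
\]
Here $U''$ is a constant in $(0,\beta/2]$, and $\operatorname{Im}m=-\sigma-U''/\beta$.
Thus $\sigma\le|m|$. In particular, a fixed bounded interval contains at most $C|m|$
particles. The next lemma is a simple case of the method of loop equations
\cite{J,BMP}.

\begin{lemma}\label{lemm}
Under \eqref{gbe}, every moment of $|m|$ is bounded uniformly in $M$.
\end{lemma}

\begin{proof}
Write $\varphi_j=\varphi(\lambda_j)$, and let $G=m^p\,\overline m^{\,p+2}$ with $p\ge0$
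an integer. We integrate $\sum_j\partial_j(\varphi_jG)$ by parts against
\eqref{gbe}, and use
\[
\varphi'=\varphi^2,\qquad
\frac{\varphi_j-\varphi_k}{\lambda_j-\lambda_k}=\varphi_j\varphi_k,\qquad
\varphi_jU'(\lambda_j)=\varphi_jU'(\ii)-U''.
\]
The result is
\[
\E\Big[G\Big(\frac\beta2m^2+\Big(1-\frac\beta2\Big)\sum_j\varphi_j^2-\kappa\Big)
+\sum_j\varphi_j\partial_jG\Big]=0,
\]
where
\[
\kappa=\frac{U'(\ii)^2}{2\beta}-MU''=\frac\beta8M^2\eta^2\big((E+\ii\eta)^2-4\big).
\]
In both cases of \eqref{U}, $\kappa$ is bounded. Moreover
$|\sum\varphi_j^2|\le|m|$ and $\sum|\varphi_j\partial_jG|\le(2p+2)|m|^{2p+2}$. Hence
\[
\E|m|^{2p+4}\le C\,\E\big(|m|^{2p+3}+|m|^{2p+2}\big).
\]
For each $M$ the variable $m$ is bounded, so the claim follows from H\"older's
inequality.
\end{proof}

The $k$-point correlation function of \eqref{gbe} equals
$|\Delta(x)|^\beta H^M_k(x)$, where
\begin{equation}\label{H}
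H_k^M(x)=\int\prod_{i=1}^k|\psi_z(x_i)|^\beta\,\varpi(dz),\qquad
\psi_z(x)=e^{-U(x)/\beta}\prod_{j=1}^{M-k}(x-z_j),
\end{equation}
and $\varpi(dz)=\frac{M!}{(M-k)!}Z_M^{-1}|\Delta(z)|^\beta\prod_je^{-U(z_j)}\,dz$.

\begin{lemma}\label{lemH}
For each $k$, the functions $H_k^M$ are uniformly bounded and equicontinuous on
compact sets.
\end{lemma}

\begin{proof}
Let $\Lambda=[-R,R]$ with $R\ge1$. Put $\Theta=1+|m(z)|$ and
$\|\psi_z\|=\sup_\Lambda|\psi_z|$. On $\Lambda$ write $\psi_z=\pm qe^\chi$, where $q$
is the product of the factors $x-z_j$ with $|z_j|\le R+1$. Then $\deg q\le C\Theta$.
For the other $z_j$ we have $|(x-z_j)^{-1}-\varphi(z_j)|\le C/(1+z_j^2)$, and so
$|\chi'|\le C\Theta$. On a subinterval of length $1/\Theta$, the function $e^\chi$
therefore varies by a bounded factor. Markov's inequality for $q$ on such
subintervals gives
\begin{equation}\label{markov}
\sup_\Lambda|\psi_z'|\le C\Theta^3\|\psi_z\|.
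\end{equation}
Hence $|\psi_z|\ge\frac12\|\psi_z\|$ on an interval of length $c\,\Theta^{-3}$, and
\[
\|\psi_z\|^{\beta k}\le C\Theta^{6e(k)}Y(z),\qquad
Y(z)=\int_{\Lambda^k}|\Delta(x)|^\beta\prod_i|\psi_z(x_i)|^\beta\,dx.
\]
Now $\int\Theta^pY\,d\varpi$ is the expectation of a sum over the ordered $k$-tuples
of particles in $\Lambda$, in which $\Theta^p$ is evaluated on the remaining
particles. It is at most $C\,\E(1+k+|m|)^{k+p}$. By Lemma~\ref{lemm} we conclude that
$\int\Theta^3\|\psi_z\|^{\beta k}\,d\varpi\le C$. This bounds \eqref{H} on $\Lambda^k$.
Together with \eqref{markov}, it also gives a uniform H\"older estimate with exponent
$\min(1,\beta)$.
\end{proof}

Let $\cN$ be the number of particles in an interval of length $\ell\le1$ inside a
fixed bounded set. By Lemma~\ref{lemH}, the $k$th factorial moment of $\cN$ is at
most $C\ell^{2e(k)}$. On the event $\cN\ge k$, the power $\cN^p$ is bounded by a fixed
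combination of falling factorials of order at least $k$. Thus for $k\ge1$, $p\ge0$,
\begin{equation}\label{count}
\E[\cN^p;\ \cN\ge k]\le C\ell^{2e(k)}.
\end{equation}

We can now choose the point $a$. Pass to a subsequence along which $H^M_N$ converges
locally uniformly to a function $H$. Particle counts have uniformly bounded moments,
so all correlation measures, at one or two times, converge vaguely to those of the
local limit. In particular $|\Delta|^\beta H$ is the $N$-point function of $\xi_0$.
The process $\xi_0$ is the Airy$_\beta$ point process \cite{RRV} or a dilate of the
Sine$_\beta$ process \cite{VV}, and it has infinitely many points. Hence
$H\not\equiv0$. H\"older's inequality in \eqref{H} gives
$H(x)^N\le\prod_iH(x_i,\dots,x_i)$. So we may fix $a$ with
\begin{equation}\label{a}
H(a,\dots,a)>0.
\end{equation}

\subsection{Estimates on the paths}

\begin{lemma}\label{lempath}
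For $p\ge2$ and $t\le1$,
\[
\E\sup_{s\le t}|m(\lambda(s))|^p\le C,\qquad
\E\sum_i\sup_{s\le t}|\arctan\lambda_i(s)-\arctan\lambda_i(0)|^p\le Ct^{p/2}.
\]
\end{lemma}

\begin{proof}
We use the forward--backward decomposition of Lyons and Zheng \cite{LZ}. Let $G$ be
a smooth real function with bounded derivatives, and let $\mathcal L$ be the generator
of \eqref{dbm}. Set
\[
\mathcal M_s=G(\lambda(s))-G(\lambda(0))-\int_0^s\mathcal LG(\lambda(u))\,du
=\int_0^s\nabla G\cdot dB .
\]
Let $\hat{\mathcal M}$ be the same functional of the reversed path $\lambda(t-\cdot)$.
By reversibility it has the same law as $\mathcal M$. Moreover
\[
2\big(G(\lambda(s))-G(\lambda(0))\big)=\mathcal M_s-\hat{\mathcal M}_t+\hat{\mathcal M}_{t-s}.
\]
The Burkholder--Davis--Gundy inequality and stationarity now give
\begin{equation}\label{lz}
\E\sup_{s\le t}|G(\lambda(s))-G(\lambda(0))|^p\le Ct^{p/2}\,\E|\nabla G|^p .
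\end{equation}
For $G=\operatorname{Re}m$ and $G=\operatorname{Im}m$ we have $|\nabla G|^2\le\sigma$.
For $G_i=\arctan\lambda_i$ we have $\sum_i|\nabla G_i|^p\le\sigma$. It remains to apply
Lemma~\ref{lemm}.
\end{proof}

\begin{remark}\label{remtight}
Apply \eqref{lz} to linear statistics with smooth, compactly supported test
functions. Kolmogorov's criterion shows that the processes $\xi^M$ are tight, so
local limits exist.
\end{remark}

\subsection{Proof of Proposition \ref{propshort}}
Let $W=(a-R\sqrt t,a+R\sqrt t)$, and let $\cN_0$, $\cN_t$ be the numbers of particles
in $W$ at times $0$, $t$. There are at most $\max(\cN_0,\cN_t)^{j+k}$ ways to choose
$j$ distinct particles in $W$ at time $0$ and $k$ at time $t$. There are none unless
$\max(\cN_0,\cN_t)\ge\max(j,k)$. So \eqref{count} and stationarity give \eqref{mass}
for finite $M$, uniformly in $M$.

For \eqref{short} it suffices, by symmetry, to consider increasing $x$ and $y$. Before
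rescaling, the correlation measure is then
\[
\mu=\E\sum_{|I|=|I'|=N}\delta_{(\lambda_I(0),\lambda_{I'}(t))}.
\]
We write $\approx$ for equality of measures on $W^{2N}$ up to an error $o(t^{e(N)})$ in
total variation, as $t\to0$, uniformly in $M$. Choose $\theta$ and $\varepsilon$ with
\[
\frac{e(N)}{2e(N+1)}<\theta<\frac12,\qquad 0<\varepsilon<\frac12-\theta .
\]
Let $\cN'$ be the number of particles in $(a-t^\theta,a+t^\theta)$ at time $0$. By
\eqref{count},
\begin{equation}\label{extra}
\E[(\cN')^{2N};\ \cN'>N]\le Ct^{2\theta e(N+1)}=o(t^{e(N)}).
\end{equation}
Let $\mathcal G$ be the event that, for all $s\le t$ and all $i$,
\[
|m(\lambda(s))|\le t^{-\varepsilon},\qquad
|\arctan\lambda_i(s)-\arctan\lambda_i(0)|\le t^{1/2-\varepsilon}.
\]
By Lemma~\ref{lempath}, $\Pb(\mathcal G^c)=O(t^p)$ for every $p$.

\subsubsection{Reduction to an isolated cluster}
The sum defining $\mu$ has at most $(\cN_0\cN_t)^N$ terms in $W^{2N}$. By the
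Cauchy--Schwarz inequality, the contribution of $\mathcal G^c$ is negligible. On
$\mathcal G$, and for small $t$, each particle which is in $W$ at time $0$ or at time $t$
is counted by $\cN'$. By \eqref{extra} we may therefore discard the event $\cN'>N$.

Let $\mathcal A$ be the event $\cN_0=\cN'=N$, and on $\mathcal A$ let $I$ be the set of
labels of these $N$ particles. Both $\mathcal A$ and $I$ are determined by $\lambda(0)$.
We have shown that
\begin{equation}\label{step1}
\mu\approx\Pb\big(\mathcal A,\ (\lambda_I(0),\lambda_I(t))\in\cdot\,\big).
\end{equation}

\subsubsection{The motion of the cluster}
Condition on an initial configuration in $\mathcal A$. Then $\lambda_I$ solves
\eqref{free} with the additional drift
\[
h_i=\frac\beta2\Big(\sum_{j\notin I}\frac1{\lambda_i-\lambda_j}-\frac{U'(\lambda_i)}\beta\Big),
\qquad i\in I .
\]
On $\mathcal G$, for small $t$, we have $|\lambda_i-a|\le1$ and
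$|\lambda_i-\lambda_j|\ge t^\theta/2$ throughout $[0,t]$, for $i\in I$ and $j\notin I$.
Hence
\[
\Big|\frac1{\lambda_i-\lambda_j}-\varphi(\lambda_j)\Big|\le\frac{Ct^{-\theta}}{1+\lambda_j^2},
\]
and consequently $|h|\le Ct^{-\theta}(1+|m|)\le C_1t^{-\theta-\varepsilon}$.

Let $\tilde h=h$ whenever $|h|\le C_1t^{-\theta-\varepsilon}$, and $\tilde h=0$ otherwise.
By Girsanov's theorem, $\tilde B=B_I+\int_0^\cdot\tilde h\,ds$ is a Brownian motion on
$[0,t]$ under an equivalent measure $\mathbb Q$. The relative entropy of $\Pb$ with
respect to $\mathbb Q$ is at most $\frac12C_1^2t^{1-2\theta-2\varepsilon}$. By Pinsker's
inequality, the two measures differ by $O(t^{1/2-\theta-\varepsilon})$ in total variation.

Let $X$ be the solution of \eqref{free} driven by $\tilde B$, with $X(0)=\lambda_I(0)$.
Under $\mathbb Q$, the vector $X(t)$ has density $q_t(\lambda_I(0),\cdot)$. On
$\mathcal G$ the paths $X$ and $\lambda_I$ solve the same equation, so they coincide.
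Thus the conditional law of $\lambda_I(t)$ differs from $q_t(\lambda_I(0),y)\,dy$ by at
most
\[
C\,\Pb(\mathcal G^c\mid\lambda(0))+Ct^{1/2-\theta-\varepsilon}.
\]
Since $\Pb(\mathcal A)\le Ct^{e(N)}$, we obtain from \eqref{step1}
\[
\mu(dx\,dy)\approx\Pb\big(\mathcal A,\ \lambda_I(0)\in dx\big)\,q_t(x,y)\,dy .
\]

\subsubsection{Conclusion}
By \eqref{extra} once more, we may replace $\Pb(\mathcal A,\lambda_I(0)\in dx)$ by
$|\Delta(x)|^\beta H^M_N(x)\,dx$. By Lemma~\ref{lemH} we may then replace $H_N^M(x)$ by
$H^M_N(a,\dots,a)$. Now rescale. On the increasing tuples in $(-R,R)^{2N}$, the measure
$t^{-e(N)}\mu$ becomes
\[
H^M_N(a,\dots,a)\,|\Delta(x)|^\beta q_1(x,y)\,dx\,dy,
\]
up to an error which is $o(1)$ in total variation, uniformly in $M$.

Finally let $M\to\infty$ with $t$ fixed. The total variation on an open set is lower
semicontinuous under vague convergence, so both this estimate and \eqref{mass} pass to
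the local limit. In view of \eqref{heat} and \eqref{a}, this proves \eqref{short}.\qed

\section{Failure of the identities for $\beta\ne2$}\label{sec4}

In this section we prove Proposition~\ref{propnon}.

\subsection{Auxiliary facts concerning Bessel functions}
The function $J_N(x,y)$ is entire and symmetric in each group of variables, and
$J_1(x,y)=e^{xy}$. For $x_1<\dots<x_N$ it satisfies (see \cite{GK,A})
\begin{equation}\label{rec}
J_N(x,y)=\int e^{y_N(\sum_ix_i-\sum_j\zeta_j)}J_{N-1}(\zeta,y')\,\mathcal D(x,\zeta)\,d\zeta,
\end{equation}
where $y'=(y_1,\dots,y_{N-1})$, and
\[
\mathcal D(x,\zeta)=\frac{\Gamma(Nb)}{\Gamma(b)^N}\,\Delta(x)^{1-2b}\Delta(\zeta)
\prod_{i,j}|x_i-\zeta_j|^{b-1}
\]
is a probability density on $\{x_1<\zeta_1<x_2<\dots<\zeta_{N-1}<x_N\}$. Asymptotics of
the following type are known (cf.\ \cite{RdJ}). We include the short proof.

\begin{lemma}\label{lemJ}
Let $x,y\in\R^N$ be strictly increasing, and set
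$\hat J_N(x,y)=e^{-\langle x,y\rangle}J_N(x,y)$. Then $0<\hat J_N\le1$. Moreover, for a
constant $c_N>0$,
\[
\lim_{L\to\infty}L^{bN(N-1)/2}\hat J_N(x,Ly)=c_N\big(\Delta(x)\Delta(y)\big)^{-b},
\]
locally uniformly in $x$.
\end{lemma}

\begin{proof}
We use induction on $N$. By \eqref{rec},
\[
\hat J_N(x,Ly)=\int e^{-L\sum_{j<N}(y_N-y_j)(\zeta_j-x_j)}\hat J_{N-1}(\zeta,Ly')\,
\mathcal D(x,\zeta)\,d\zeta .
\]
This gives the first claim. It also shows that the complement of any neighborhood of
$\zeta=x'=(x_1,\dots,x_{N-1})$ contributes an exponentially small amount. As
$\zeta\to x'$,
\[
\mathcal D(x,\zeta)\sim\frac{\Gamma(Nb)}{\Gamma(b)^N}
\Big(\frac{\Delta(x')}{\Delta(x)}\Big)^b\prod_{j<N}(\zeta_j-x_j)^{b-1}.
\]
Insert the asymptotics of $\hat J_{N-1}$. The integral over $\zeta_j$ produces the factor
$\Gamma(b)\,(L(y_N-y_j))^{-b}$, and the second claim follows.
\end{proof}

\subsection{Reduction to a gas with exponent $\beta/2$}
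For points $z_i=(x_i,y_i)\in\R^2$ let
\begin{equation}\label{g}
g(z_1,\dots,z_N)=|\Delta(x)\Delta(y)|^b .
\end{equation}
Call $(z_i)_{i\in\mathcal I}$ a \emph{chain} if $(x_i-x_j)(y_i-y_j)\ge0$ for all $i,j$,
and a \emph{strict chain} if the inequality is strict for $i\ne j$.

\begin{lemma}\label{lemchain}
If $\mathcal R_N[f_N]\equiv0$ or $\mathcal S_N[|\Delta|^\beta]\equiv0$, then
$\mathcal S_N[g]$ vanishes on every chain.
\end{lemma}

\begin{proof}
Every chain is a limit of strict chains, and $g$ is continuous. So we may fix a strict
chain, and order $\mathcal I$ so that $x$ and $y$ are both increasing.

Suppose that $\mathcal R_N[f_N]\equiv0$. Choose a strictly convex $C^1$ function $\phi$
with $\phi'(x_i)=y_i$ for all $i$, and put $\phi_j^*=x_jy_j-\phi(x_j)$. Then
$x_iy_j\le\phi(x_i)+\phi^*_j$, with equality only for $i=j$. For $N$-element sets
$I,I'\subset\mathcal I$ consider
\[
L^{-bN(N-1)/2}\exp\Big(-L\sum_{i\in I}\phi(x_i)-L\sum_{j\in I'}\phi_j^*\Big)\,f_N(x_I;Ly_{I'}).
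\]
By Lemma~\ref{lemJ}, as $L\to\infty$ this tends to $c_N\,g(z_I)$ if $I=I'$, and to $0$
otherwise. By Remark~\ref{remone}, the sum \eqref{RN} formed from these quantities
vanishes for each $L$. In the limit only the terms with $B_\nu=B'_\nu$ for all $\nu$
survive, and we obtain $\mathcal S_N[g](z)=0$.

Suppose instead that $\mathcal S_N[|\Delta|^\beta](\zeta)=0$ for all
$\zeta\in\C^{\mathcal I}$. In this expression replace each factor
$|\zeta_j-\zeta_i|^\beta$, $i<j$, by $(\zeta_j-\zeta_i)^b(\tilde\zeta_j-\tilde\zeta_i)^b$,
with principal branches. The result is holomorphic on the convex domain where
$\operatorname{Re}\zeta$ and $\operatorname{Re}\tilde\zeta$ are strictly increasing. It
vanishes for $\tilde\zeta=\bar\zeta$, and hence identically. Its value at
$(\zeta,\tilde\zeta)=(x,y)$ is $\mathcal S_N[g](z)$.
\end{proof}

\subsection{Reformulation in terms of vertex operators}
We use the standard bosonic formalism (see e.g.\ \cite{KR}). On the polynomial ring
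$\mathcal F=\C[p_1,p_2,\dots]$ define
\[
\alpha_j=j\,\frac\partial{\partial p_j},\qquad\alpha_{-j}=b\,p_j\qquad(j\ge1),\qquad\alpha_0=0,
\]
so that $[\alpha_j,\alpha_{-j}]=bj$. Normal ordering, denoted by colons, moves the
$\alpha_j$ with $j>0$ to the right. Put $[j]_h=2\sinh(jh/2)$ and
\begin{equation}\label{V}
V(u,h)=\no{\exp\Big(\sum_{j\ne0}\frac{[j]_h}j\,\alpha_ju^j\Big)}
=\sum_{k\ge0}\sum_{m\in\mathbb Z}V_{k,m}\,h^ku^m .
\end{equation}
Each $V_{k,m}$ is an operator on $\mathcal F$, and $V_{0,0}$ is the identity.

For $i\in[n]$ fix $x_i=y_i=i/n$. Define $\Pi:\mathcal F\to\C^{\mathcal T}$ by
\[
(\Pi\tau)_S=\Delta(x_S)^{2b}\;\tau\big|_{p_j=\sum_{i\in S}x_i^j}.
\]
The first three power sums distinguish the sets $S\in\mathcal T$, so $\Pi$ is onto.
Define a linear functional on $\mathcal F^{\otimes D}$ by
\[
\Psi(\tau_1\otimes\dots\otimes\tau_D)=\tilde P(\Pi\tau_1,\dots,\Pi\tau_D).
\]
For an operator $X$ on $\mathcal F$, let $X^{(D)}$ be the sum of the $D$ operators on
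$\mathcal F^{\otimes D}$ in which $X$ acts on one factor.

\begin{lemma}\label{lemword}
Suppose that $\mathcal S_N[g]$ vanishes on every chain. Then
\begin{equation}\label{word}
\Psi\big(X_1^{(D)}\cdots X_\ell^{(D)}\,1^{\otimes D}\big)=0
\end{equation}
whenever $0\le\ell\le N-3$ and each $X_l$ is one of the operators $V_{k,m}$.
\end{lemma}

\begin{proof}
Since $V_{0,0}^{(D)}$ is $D$ times the identity, we may assume $\ell=N-3$. Let
\[
u_1>3,\qquad u_{l+1}>3u_l,\qquad h_l\in(-1,1),\qquad u_l^\pm=u_le^{\pm h_l/2}.
\]
Divide $A$ into $\ell$ groups of $D$ labels. To the $l$th group assign the point
$(u_l^+,l+1)$ once, and the point $(u_l^-,l+1)$ with multiplicity $D-1$. Together with
the points $(x_i,y_i)$, $i\in[n]$, these form a chain.

The points of a group have the same second coordinate. So $g_B=0$ if $B$ contains two
labels of one group. In a nonzero term of \eqref{SN}, each block therefore contains
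exactly one label from each group. For such a block $B$, let $C\subset[\ell]$ be the set
of groups from which it takes the point with first coordinate $u_l^+$. The sets
$C_1,\dots,C_D$ form a partition of $[\ell]$. Every ordered partition of $[\ell]$, with
empty blocks allowed, occurs $((D-1)!)^\ell$ times.

From \eqref{g}, and because $|S|=3$,
\[
g(z_{S\cup B})=c_0\,w^S\Big(\prod_{l\in C}c_l\Big)\Delta(x_S)^{2b}\,G_C(S),
\]
where the positive numbers $c_0,c_l,w_i$ do not depend on $S$ or $C$, and
\[
G_C(S)=\prod_{l\in C}\prod_{i\in S}\Big(\frac{1-x_i/u_l^+}{1-x_i/u_l^-}\Big)^b
\prod_{\substack{l,l'\in C\\ l<l'}}
\Big(\frac{(u_{l'}^+-u_l^+)(u_{l'}^--u_l^-)}{(u_{l'}^+-u_l^-)(u_{l'}^--u_l^+)}\Big)^b .
\]
As in Remark~\ref{remone}, the factors $c_0,c_l,w^S$ come out of the sum. Put
$v_C=(\Delta(x_S)^{2b}G_C(S))_{S\in\mathcal T}$. We conclude that
\begin{equation}\label{dip}
\sum_{[\ell]=C_1\sqcup\dots\sqcup C_D}\tilde P(v_{C_1},\dots,v_{C_D})=0 .
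\end{equation}

Expanding the logarithms, we find, with $p_j=\sum_{i\in S}x_i^j$,
\[
\log G_C(S)=b\sum_{l\in C}\sum_{j\ge1}\frac{[j]_{h_l}}j\,\frac{p_j}{u_l^j}
+b\sum_{\substack{l,l'\in C\\ l<l'}}\sum_{j\ge1}\frac{[j]_{h_l}[j]_{h_{l'}}}j
\Big(\frac{u_l}{u_{l'}}\Big)^j .
\]
Thus $G_C(S)$ is holomorphic near the origin in the variables $1/u_1$, $u_l/u_{l+1}$ and
$h_l$. The identity \eqref{dip} holds on an open set of real values of these variables,
arbitrarily near the origin. Hence it holds for the Taylor series.

Now $V(u,h)$ replaces each $p_j$ by $p_j+[j]_hu^j$, and then multiplies by
$\exp(b\sum_j[j]_hp_ju^{-j}/j)$. So for $C=\{l_1<\dots<l_k\}$ the Taylor series of $v_C$ is
\[
\Pi\big(V(u_{l_1},h_{l_1})\cdots V(u_{l_k},h_{l_k})\,1\big).
\]
Therefore \eqref{dip} states that
$\Psi\big(V(u_1,h_1)^{(D)}\cdots V(u_\ell,h_\ell)^{(D)}1^{\otimes D}\big)=0$. Taking
coefficients gives \eqref{word}.
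\end{proof}

\subsection{The Lie algebra generated by the vertex operators}
Let $\mathfrak g$ be the Lie algebra of operators on $\mathcal F$ generated by the
$V_{k,m}$. For $b=1$, the boson--fermion correspondence identifies these operators with
fermion bilinears, and their commutators are again bilinears \cite{KR}. The next lemma
shows that the situation is entirely different for every other $b$. This is the only
place where we use $\beta\ne2$.

\begin{lemma}\label{lemlie}
If $b>0$ and $b\ne1$, then $\{X1:X\in\mathfrak g\}=\mathcal F$.
\end{lemma}

\begin{proof}
Put
\[
H^k_m=\frac1{k!}\sum_{j_1+\dots+j_k=m}\no{\alpha_{j_1}\cdots\alpha_{j_k}},\qquad
Q=\sum_{j\ge1}j^2\alpha_{-j}\alpha_j=b\sum_{j\ge1}j^3p_j\frac\partial{\partial p_j}.
\]
Since $[j]_h/j=h+j^2h^3/24+O(h^5)$, formula \eqref{V} gives
\begin{equation}\label{modes}
\begin{aligned}
V_{1,m}&=\alpha_m,&V_{2,m}&=H^2_m,\\
V_{3,m}&=H^3_m+\frac{m^2}{24}\alpha_m,\qquad&V_{4,0}&=H^4_0+\frac1{12}Q .
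\end{aligned}
\end{equation}
In particular $\alpha_m$, $H^2_m$ and $H^3_m$ belong to $\mathfrak g$.

We compute $[H^3_1,H^3_{-1}]$ by Wick's theorem, using
$\partial H^k_m/\partial\alpha_j=H^{k-1}_{m-j}$. The terms with one contraction give
\[
b\sum_{j\ge1}j\,\big(\no{H^2_{1-j}H^2_{j-1}}-\no{H^2_{-1-j}H^2_{j+1}}\big)
=b\sum_{j\in\mathbb Z}\no{H^2_{-j}H^2_j}=6b\,H^4_0 .
\]
Since $\sum_{i+j=k}ij=(k^3-k)/6$, the terms with two contractions give
\[
\frac{b^2}2\sum_{i,j\ge1}ij\,\big(\alpha_{1-i-j}\,\alpha_{i+j-1}-\alpha_{-1-i-j}\,\alpha_{i+j+1}\big)
=\frac{b^2}2\,Q .
\]
There are no terms with three contractions, as three positive integers cannot sum to
$\pm1$. Comparing with \eqref{modes}, we obtain
\begin{equation}\label{key}
[H^3_1,H^3_{-1}]-6b\,V_{4,0}=\frac{b(b-1)}2\,Q .
\end{equation}
Hence $Q\in\mathfrak g$.

Let $\mathcal E=\{X1:X\in\mathfrak g\}$. This subspace contains $1$ and $p_1$. If
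$Y\in\mathfrak g$ and $Y1=0$, then $Y(X1)=[Y,X]1$, so $Y$ preserves $\mathcal E$. This
applies to $Q$, to $H^3_{-1}$, and to
\[
H^2_{-1}=b\sum_{j\ge1}jE_j,\qquad E_j=p_{j+1}\frac\partial{\partial p_j}.
\]
We have $[Q,E_j]=b(3j^2+3j+1)E_j$, and these eigenvalues are distinct. Only finitely many
$E_j$ act nontrivially on a given $\tau\in\mathcal E$. Since
$(\operatorname{ad}Q)^k(H^2_{-1})\,\tau\in\mathcal E$ for all $k\ge0$, inversion of a
Vandermonde matrix shows that each $E_j$ preserves $\mathcal E$. Consequently, if
$p_1^k\in\mathcal E$, then $\mathcal E$ contains every monomial $p_{j_1}\cdots p_{j_k}$
with $k$ factors. Finally, for $k\ge1$,
\[
H^3_{-1}\,p_1^k=\frac{b^2k}2\,p_1^{k+1}+\frac{bk(k-1)}2\,p_3\,p_1^{k-2}.
\]
The last term is absent for $k=1$, and has $k-1$ factors otherwise. By induction on $k$,
$\mathcal E$ contains all monomials.
\end{proof}

\subsection{Proof of Proposition \ref{propnon}}
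The argument is a formal version of the bracket-generating criterion in control theory.
Suppose that the conclusion fails for infinitely many $N$. By Lemmas~\ref{lemchain} and
\ref{lemword}, the relation \eqref{word} then holds for every $\ell$. The map
$X\mapsto X^{(D)}$ is a homomorphism of Lie algebras. Hence
$\Psi\big((X^{(D)})^k1^{\otimes D}\big)=0$ for all $X\in\mathfrak g$ and $k\ge0$.
Equivalently, as a formal power series in $s$,
\begin{equation}\label{flow}
P\Big(\sum_{k\ge0}\frac{s^k}{k!}\,\Pi(X^k1)\Big)=0 .
\end{equation}
Let $P_j$ be the nonzero homogeneous part of lowest degree, say $j$, of the polynomial
$v\mapsto P(\Pi1+v)$. The coefficient of $s^j$ in \eqref{flow} is $P_j(\Pi(X1))$. By
Lemma~\ref{lemlie}, and since $\Pi$ is onto, the vectors $\Pi(X1)$ fill $\C^{\mathcal T}$.
Thus $P_j=0$, a contradiction. This proves Proposition~\ref{propnon}, and completes the
proofs of Theorems~\ref{thm1} and \ref{thm2}.\qed

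\end{document}
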